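# Axial anomaly low-energy theorems in the instanton vacuum at finite $N_c$ and in fields of arbitrary strength

Claude

*Autonomous unpublished manuscript*

## Abstract

The low-energy theorems of the QCD+QED axial anomaly are tested in the gauged chiral quark model of the instanton vacuum, without the saddle-point approximation. With current quark masses the theorems hold for each instanton configuration, and hence to all orders in $1/N_c$ and in the external field. We prove a bound on the mass term that is uniform in the volume and assumes nothing about the meson spectrum. It follows that the two-gluon theorem, and the two-photon theorem for quarks of equal charge, are exact in the chiral limit for any $N_c$, $N_f$ and field strength. For the physical charges of $u,d,s$, the chiral limit at fixed field gives exactly one half of the usual value.

At leading order in $1/N_c$ we also find the weak-field matrix element, which fixes the axion–photon coupling, for arbitrary masses.

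PACS numbers: 11.15.Tk, 11.30.Rd, 12.38.Lg.

## 1. Introduction

The axial anomaly ties the topological density of the gluon field to that of any other gauge field coupled to quarks. The resulting low-energy theorems [1] cannot be saturated in perturbation theory, so they are a demanding test of any model of the QCD vacuum.

Musakhanov and Khanna [2] applied this test to the chiral quark model of the instanton vacuum [3,4] and found agreement within about 17%. Di Salvo and Musakhanov [5] reported a violation at first order in the current masses. The modified action of Ref. [6] removes this violation when the instanton form factor is replaced by unity. The best result known to us is that of Musakhanov and Kim [7]: once the nonlocal vertex is gauged, the 17% discrepancy disappears in the chiral limit. Anomalies of general nonlocal Dirac operators are treated in Ref. [8].

All these tests were made at leading order in $1/N_c$ and at second order in the external field. Meson loops can change quantities in this model by 50% [9], so the tests do not settle the case $N_c=3$.

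Here the average over instantons is treated exactly. The main results are the identity (12), the bound (18) and its consequences (22)–(26). Only the application in Section 3 uses the saddle point.

### 1.1 Low-energy theorems in a background field

For massless quarks and zero total momentum, the theorems read [1,2]

$$
\langle0|N_f\frac{g^2}{32\pi^2}G\tilde G|2\gamma\rangle=N_c\frac{e^2}{8\pi^2}\sum_fQ_f^2\,F^{(1)}\tilde F^{(2)},\qquad
\langle0|g^2G\tilde G|2\,\text{gluons}\rangle=0. \tag{1}
$$

We express them as the response to an external field on a Euclidean torus of volume $V$, as is done on the lattice [10,11].

Let $D_f$ be the anti-Hermitian massless Dirac operator of flavor $f$ in the external field alone. Let $k_f$ be its index and $x_f=k_f/V$. For a constant electromagnetic field with components $F_{12}$ and $F_{34}$,

$$
x_f=\frac{N_ce^2Q_f^2}{4\pi^2}F_{12}F_{34}. \tag{2}
$$

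For an external gluon field, all $x_f$ equal its mean topological density $x$.

Write $\Delta=N_+-N_-$ for the topological charge of the instantons and anti-instantons, and $q=\langle\Delta\rangle/V$. We choose signs so that an instanton has index $+1$. The relations (1) are then the terms of second order in the field in

$$
q=-\frac1{N_f}\sum_fx_f\quad(\text{photons}),\qquad q+x=0\quad(\text{gluons}). \tag{3}
$$

With current masses, both are replaced by

$$
N_fq+\sum_fx_f=\frac1V\sum_f\langle\mathcal P_f\rangle , \tag{4}
$$

where $\mathcal P_f$ is the axial variation of the mass terms of flavor $f$. In QCD one obtains (3) from (4) by assuming that there is no massless singlet pseudoscalar.

### 1.2 The instanton ensemble

A pseudoparticle has coordinates $\xi=(\epsilon,z,\rho,U)$: its topological charge $\epsilon=\pm1$, position, size and color orientation. As in Refs. [2,7], pseudoparticles are independent before the quark determinant is included. Their one-body weight is a positive measure $d\sigma(\xi)$ of total mass $\zeta V$. The standard choice is a fixed size, with $d\sigma=\frac12\zeta\,d^4z\,dU$ for each $\epsilon$. We sum over $N_\pm$, since $\Delta$ must be free to respond to the field.

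Quarks couple to a pseudoparticle through its zero mode $\Phi_\xi$. In the singular gauge and without an external field, the vertex function is

$$
\chi_\xi(y)=\hat\partial\Phi_\xi(y)=h(y-z)\,u,\qquad h(y)=\frac{3\rho^3}{\pi|y|\,(y^2+\rho^2)^{5/2}} . \tag{5}
$$

The constant color–spin vector $u$ obeys $\gamma_5u=-\epsilon u$ and $\int dU\,uu^\dagger=\Pi_{-\epsilon}/N_c$, where $\Pi_\pm=\frac12(1\pm\gamma_5)$. The Fourier transform of $h$ is $2\pi\rho F(k)$. Here $F$ is the usual form factor, with $F(0)=1$ and $F\sim k^{-3}$ at large $k$.

### 1.3 The gauged chiral quark model

For a configuration $\omega=(\xi_1,\dots,\xi_N)$, the weight of one flavor is

$$
w_f(\omega)=\frac{\int D\psi D\psi^\dagger\,e^{-\int\psi^\dagger(D_f+m_f)\psi}\prod_I\big[\mu_f-(\psi^\dagger\chi_I)(\chi_I^\dagger\psi)\big]}{\det(D_f+m_f)}=\det A_f . \tag{6}
$$

Here $A_f=\mu_f+X^\dagger(D_f+m_f)^{-1}X$ is an $N\times N$ matrix, and the columns of $X$ are the gauged functions $\chi_I$. The partition function is

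$$
Z=\sum_{N\ge0}\frac1{N!}\int\prod_Id\sigma(\xi_I)\prod_fw_f(\omega). \tag{7}
$$

The current mass may be placed in the vertex ($\mu_f$) or in the kinetic term ($m_f$), and we keep both. For $m_f\to0$, Eq. (6) is, up to normalization and phase conventions, the gauged Lee–Bardeen determinant [12] of Ref. [7]. Integration over $U$ gives the 't Hooft vertex used in Ref. [2].

Only a few properties of the gauged vertex are needed. For a given flavor, let $P$ project on the modes with $|D|<\Lambda$, and put $K=\zeta^{-1}\int d\sigma\,\chi_\xi\chi_\xi^\dagger$. We require

$$
\gamma_5\chi_\xi=-\epsilon\chi_\xi,\qquad\|\chi_\xi\|\le c,\qquad {\rm Tr}\,P\le dV,\qquad K\ge\kappa P, \tag{8}
$$

with positive constants $\Lambda,c,d,\kappa$ that do not depend on the volume or the masses. Two natural gaugings satisfy (8) with the standard measure.

**(a) Straight Wilson lines.** Following Ref. [7], multiply (5) by the Wilson line $L(y,z)$ and sum over images on the torus. The norm stays bounded because $h$ is square integrable and falls as $|y|^{-6}$. Take a constant field with $Q_fF_{12}F_{34}\ne0$, and choose $\Lambda$ below the first nonzero Landau level. Then $P$ projects on the $|k_f|$ zero modes.

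In the symmetric gauge centered at $z$ we have $L=1$, and a zero mode $\psi$ is a Gaussian times a holomorphic function of two complex coordinates. The mean value property gives

$$
\int d^4y\,h(y-z)L(z,y)\psi(y)=\beta\,\psi(z),
$$

where $\beta>0$ is the integral of $h$ times the Gaussian. Using this twice gives $K\psi=(\beta^2/2N_c)\psi$. Since $K\ge0$, the last condition in (8) follows.

**(b) Covariant form factor.** Take $\chi_\xi=2\pi\rho\,F(|D|)\,\delta_z\,u$. This is defined for any smooth abelian or nonabelian field of bounded strength. Here

$$
K=\tfrac12\kappa_0F^2(|D|),\qquad \kappa_0=4\pi^2\rho^2/N_c ,
$$

so any $\Lambda$ below which $F$ stays away from zero will do.

By the diamagnetic inequality [13], the kernel of $e^{tD^2}$ is bounded by $e^{Ct}$ times the free scalar heat kernel, where $C$ is proportional to the maximal field strength. This bounds ${\rm Tr}\,P/V$. It also bounds $\|\chi\|$, because $F^2(|D|)\le{\rm const}\,(C+\rho^{-2}-D^2)^{-3}$.

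The conditions (8) survive if $d\sigma$ is multiplied by a function bounded above and away from zero.

## 2. Exact calculations with the low-energy theorems

In this section $\Lambda$ is the unit of mass and $m_f,\mu_f>0$. The flavor index is dropped where possible, and $G_0=(D+m)^{-1}$.

We attach one auxiliary fermion mode to each pseudoparticle, as in Refs. [6,14], and define

$$
\mathcal D=\begin{pmatrix}D&X\\-X^\dagger&0\end{pmatrix},\qquad
\mathcal M=\begin{pmatrix}m&0\\0&\mu\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}\gamma_5&0\\0&\epsilon\end{pmatrix}, \tag{9}
$$

where $\epsilon={\rm diag}(\epsilon_I)$. The operator $\mathcal D$ is anti-Hermitian and anticommutes with $\Gamma$, just as in QCD [15]. Hence $\mathcal G=(\mathcal D+\mathcal M)^{-1}$ obeys

$$
\mathcal G^\dagger=\Gamma\mathcal G\Gamma,\qquad \mathcal G+\mathcal G^\dagger=2\mathcal G^\dagger\mathcal M\mathcal G\ge0 .
$$

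Its diagonal blocks are $A^{-1}$ and the quark propagator

$$
S=(D+m+XX^\dagger/\mu)^{-1}=G_0-G_0XA^{-1}X^\dagger G_0,\qquad\|S\|\le1/m .
$$

Let $Y$ and $H$ be the Hermitian parts of $A^{-1}$ and $S$. By the relations for $\mathcal G$, they are nonnegative and coincide with the chirality-conserving parts of these blocks.

Adding a pseudoparticle $\xi$ adds one row and one column to $A$. The Schur complement gives

$$
\frac{w(\omega+\xi)}{w(\omega)}=r(\xi,\omega)\equiv\mu+\chi_\xi^\dagger H(\omega)\chi_\xi,\qquad \mu\le r\le\mu+\frac{c^2}m . \tag{10}
$$

All weights are therefore positive, and (7) defines a probability measure. Cramer's rule also gives $Y_{II}(\omega)=1/r(\xi_I,\omega\setminus I)$.

### 2.1 The theorem with current quark masses

From $\gamma_5X=-X\epsilon$ we obtain $\epsilon A\epsilon=A^\dagger$, and so

$$
E\equiv\tfrac12(A+\epsilon A\epsilon)=\mu+mX^\dagger(m^2-D^2)^{-1}X
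$$

is the Hermitian part of $A$. Cyclicity of the trace gives ${\rm Tr}\,\epsilon A^{-1}E={\rm Tr}\,\epsilon=\Delta$. Since $E$ commutes with $\epsilon$, this means

$$
\Delta=\mu\,{\rm Tr}\,\epsilon Y+m\,{\rm Tr}\,\epsilon Y X^\dagger(m^2-D^2)^{-1}X . \tag{11}
$$

Because $G_0\gamma_5G_0=\gamma_5(m^2-D^2)^{-1}$, the last term equals $m\,{\rm Tr}\,\gamma_5(S-G_0)$. With any cutoff on $|D|$, the nonzero modes cancel in pairs in ${\rm Tr}\,\gamma_5G_0$, so that $m\,{\rm Tr}\,\gamma_5G_0=k$. Therefore

$$
\boxed{\;\Delta+k_f=\mathcal P_f\equiv\mu_f\,{\rm Tr}\,\epsilon Y_f+m_f\,{\rm Tr}\,\gamma_5S_f\;} \tag{12}
$$

for every flavor and every configuration.

The quantity $\mathcal P_f={\rm Tr}\,\Gamma\mathcal M\mathcal G$ is the axial variation of both mass terms. Averaging (12) and summing over flavors proves (4), whatever the values of $N_c$, the masses, the field and the form factor.

In Ref. [5] the mass was placed in the vertex, while its contribution to the anomaly was evaluated with the local density $\psi^\dagger\gamma_5\psi$. No violation remains when the vertex is gauged and $\mathcal P_f$ is derived from the action.

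### 2.2 A bound on the mass term

The explicit masses in (12) do not make $\mathcal P_f$ small, because $Y$ and $S$ can be of the order of the inverse mass. We now estimate it.

Separating the modes below and above $\Lambda$ gives

$$
\mathcal P=\mu\,{\rm Tr}\,\epsilon Y+m\,{\rm Tr}\,\gamma_5PH+m\,{\rm Tr}\,\epsilon YW,\qquad W=X^\dagger\frac{1-P}{m^2-D^2}X . \tag{13}
$$

The matrix $W$ is nonnegative, commutes with $\epsilon$, and has ${\rm Tr}\,W\le c^2N$. By positivity and (8), the three terms are bounded in modulus by $\mu\,{\rm Tr}\,Y$, $(m/\kappa){\rm Tr}\,KH$ and $m\,{\rm Tr}\,YW$.

For the third term, write $A=E^{1/2}(1+iT)E^{1/2}$ with $T$ Hermitian. Then

$$
Y=E^{-1/2}(1+T^2)^{-1}E^{-1/2}\le E^{-1}.
$$

Also $mW\le E$, so the singular values of $(mW)^{1/2}Y^{1/2}$ are at most one. The sum of their squares, which is $m\,{\rm Tr}\,YW$, is thus at most their sum. That sum is at most the product of Hilbert–Schmidt norms, $(m\,{\rm Tr}\,W\;{\rm Tr}\,Y)^{1/2}$. Hence

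$$
|\Delta+k|\le\mu\,{\rm Tr}\,Y+\frac m\kappa{\rm Tr}\,KH+c\,(mN\,{\rm Tr}\,Y)^{1/2}. \tag{14}
$$

We next average (14). Suppose that $p$ flavors have the same $D$, $\chi$, $m$ and $\mu$, and let $r$ be their common factor (10). Let $R$ be the product of the factors $r_f$ of the remaining flavors, with $R=1$ if there are none. Then

$$
R_-\equiv{\prod_f}'\mu_f\;\le\;R\;\le\;{\prod_f}'\Big(\mu_f+\frac{c^2}{m_f}\Big)\equiv R_+ , \tag{15}
$$

where the products run over the remaining flavors.

Define the normalized average $[\varphi]=(\zeta V)^{-1}\int d\sigma(\xi)\langle\varphi(\xi,\omega)\rangle$. Singling out one integration in (7) and using (10) gives

$$
\frac1V\Big\langle\sum_I\varphi(\xi_I,\omega\setminus I)\Big\rangle=\zeta\,[\,r^pR\,\varphi\,]. \tag{16}
$$

This is the Mecke–Nguyen–Zessin formula for point processes [16].

Taking $\varphi=1$ gives the instanton density, $n\equiv\langle N\rangle/V=\zeta[r^pR]$. Taking $\varphi=1/r$ gives $\langle{\rm Tr}\,Y\rangle$, while (10) and the definition of $K$ give $\langle{\rm Tr}\,KH\rangle$. Hölder's inequality bounds both in terms of $n$:

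$$
\begin{aligned}
\frac{\langle{\rm Tr}\,Y\rangle}V&=\zeta[r^{p-1}R]\le(\zeta R_+)^{1/p}\,n^{1-1/p}\equiv a,\\[2pt]
\frac{\langle{\rm Tr}\,KH\rangle}V&=[r]-\mu\le\Big(\frac n{\zeta R_-}\Big)^{1/p}\equiv b .
\end{aligned} \tag{17}
$$

Inserting these in (14), and applying the Cauchy–Schwarz inequality to the last term, we obtain

$$
\boxed{\;\frac{\langle|\Delta+k|\rangle}V\le\mu a+\frac{mb}\kappa+c\,(mna)^{1/2}\;} \tag{18}
$$

This controls the fluctuations of $\Delta$ as well as its mean. If the form factor is cut off, so that $(1-P)\chi=0$, then $W=0$ and the last term is absent.

The masses of the $p$ flavors need not be equal. Suppose that one of them has masses $(tm,t\mu)$ with $t\ge1$. The Hermitian part of its $\mathcal G$ is

$$
\mathcal M^{-1/2}\,\frac{t}{t^2-\tilde{\mathcal D}^2}\,\mathcal M^{-1/2},\qquad\tilde{\mathcal D}=\mathcal M^{-1/2}\mathcal D\mathcal M^{-1/2}.
$$

Since $\tilde{\mathcal D}^2\le0$, it follows that $r/t\le r_f\le tr$. The ratio $r_f/r$ can be absorbed in $R$, which only multiplies $R_\pm$ by $t^{\pm1}$.

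### 2.3 The instanton density near the chiral limit

It remains to bound $n$. Let $B\ge0$ be a trace-class operator commuting with $\gamma_5$, and put $J(B)=\det(1+BG_0)$.

The function $J$ is positive and increasing. Indeed $J(0)=1$, and the derivative of $\ln J$ in a direction $B'\ge0$ of the same kind is ${\rm Tr}\,B'(D+m+B)^{-1}$. Only the Hermitian part of the inverse contributes to this trace, and that part is nonnegative.

Put $G_1=(D+m+P)^{-1}$, so that $\|G_1\|\le1$. Then

$$
w=\mu^NJ(XX^\dagger/\mu)\le\mu^NJ(P+XX^\dagger/\mu)=J(P)\det(\mu+X^\dagger G_1X)\le J(P)\,(\mu+c^2)^N. \tag{19}
$$

The last step is Gram's inequality $|\det(v_I^\dagger v'_J)|\le\prod_I\|v_I\|\,\|v'_I\|$. It is applied to $v_I=(\sqrt\mu\,e_I,\chi_I)$ and $v'_I=(\sqrt\mu\,e_I,G_1\chi_I)$, where $e_I$ are the unit vectors of $\mathbb C^N$. In particular, the series (7) converges.

By Jensen's inequality,

$$
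\langle N\rangle\ln2\le\ln\langle2^N\rangle=\ln\frac{Z(2\sigma)}{Z(\sigma)} .
$$

We bound the numerator by (19), using $J(P)\le(1+1/m)^{dV}$. The empty configuration gives $Z(\sigma)\ge1$. Hence, for any charges,

$$
n\ln2\le2\zeta\prod_f(\mu_f+c^2)+d\sum_f\ln(1+1/m_f). \tag{20}
$$

If all flavors are identical, the logarithm can be removed. For one flavor, Eq. (7) is a Fredholm series with the sum

$$
Z_1=e^{\mu\zeta V}J(\zeta K)\ge J(\zeta\kappa P).
$$

Jensen's inequality for the Poisson distribution with intensity $\sigma$ gives $Z\ge e^{-(N_f-1)\zeta V}Z_1^{N_f}$. The ratio $J(P)/J(\zeta\kappa P)$ is a product of at most $dV$ factors

$$
\frac{|i\lambda+m+1|}{|i\lambda+m+\zeta\kappa|}\le\max\Big(1,\frac1{\zeta\kappa}\Big),
$$

one for each eigenvalue $i\lambda$ of $D$ with $|\lambda|<1$. Therefore

$$
n\ln2\le2\zeta(\mu+c^2)^{N_f}+(N_f-1)\zeta+N_fd\,\ln\max\Big(1,\frac1{\zeta\kappa}\Big). \tag{21}
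$$

For masses that differ by a factor $t$, Eq. (10) gives $t^{-N}w\le w_f\le t^Nw$. This only rescales $\zeta$ in the upper and lower estimates, so $n$ remains bounded.

### 2.4 The theorem for the two-photon matrix element

We take the chiral limit with $(m_f,\mu_f)=t_f\,(m,\mu)$ and $m\to0$. The numbers $t_f$, $\mu/m$ and $\zeta$, and the external field, are held fixed. Every estimate below is uniform in $V$, so the infinite-volume limit may be taken first.

**Equal charges.** Here $p=N_f$, and $R_\pm$ and $n$ are bounded. Equation (18) gives

$$
|q+x|\le\langle|\Delta/V+x|\rangle=O(m^{1/2}). \tag{22}
$$

Thus the photon theorem (3) is exact in the chiral limit, with all meson loops included and with no correction of higher order in the field.

For the determinant of Ref. [7] the estimate is stronger. Take equal masses and let $m\to0$ at fixed $\mu$ and $V$. After division by the common factor $J(P)$, the weights are continuous at $m=0$. They are dominated by (19), and their sum stays positive by the lower bound on $Z$. So (18) and (21) pass to the limit, and

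$$
\langle|\Delta/V+x|\rangle\le\mu\,\zeta^{1/N_f}\,n^{1-1/N_f}=O(\mu). \tag{23}
$$

**Unequal charges.** Suppose that a strict majority of the flavors, $p>N_f/2$, have the same charge and hence the same index density $x_*$. By (15), $R_+$ and $1/R_-$ are $O(m^{p-N_f})$. By (20), $n=O(\ln(1/m))$. Equation (18) gives

$$
\langle|\Delta/V+x_*|\rangle=O\!\left(m^{\alpha/2}\ln^{1-1/(2p)}\frac1m\right),\qquad\alpha=\frac{2p-N_f}p>0 . \tag{24}
$$

The induced topological density is therefore fixed by the charge of the majority alone.

For $u,d,s$ the majority consists of $d$ and $s$, and $x_u=4x_d$. For any fixed mass ratios,

$$
\boxed{\;\lim_{m\to0}\lim_{V\to\infty}q=-x_d=-\frac{N_ce^2}{36\pi^2}F_{12}F_{34}\;} \tag{25}
$$

Here the inner limit may be taken along any convergent subsequence. Equation (3) would give $-2x_d$, so (25) is exactly one half of the usual value.

There is no conflict with (1), where the expansion in the field precedes the chiral limit. The two limits do not commute, as Section 3 shows explicitly.

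The mechanism is the familiar suppression of zero modes by light quarks [17,18]. Flavor $f$ has at least $|\Delta+k_f|$ zero modes, each costing a power of the mass. The sum $\sum_f|\Delta+k_f|$ is smallest at the median of the $-k_f$, which differs from their mean. Equation (24) proves that this preference survives the infinite-volume limit.

### 2.5 The theorem for the two-gluon matrix element

Take gauging (b) and any smooth external color field of bounded strength. All flavors then have the same $D$, whatever their electric charges. The classical dipole coupling of a pseudoparticle to this field multiplies $d\sigma$ by a factor bounded above and away from zero, so it can be included without affecting (8).

The total topological charge is $\Delta+k$. Equations (18) and (21) give

$$
\frac1V\Big\langle\Big|\int d^4y\,\frac{g^2}{32\pi^2}G\tilde G\Big|\Big\rangle=O(m^{1/2}), \tag{26}
$$

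and the bound becomes $O(\mu)$ for the determinant of Ref. [7].

In Refs. [2,7] the direct term $x$ was compared with a single quark loop at second order in the field. Equation (26) proves that $x$ is cancelled in the full ensemble and for the full dependence on the field. The results are collected in Table 1.

**Table 1.** Proven accuracy at any $N_c$, uniformly in the volume. Here $\ell=\ln(1/m)$.

| External field | Chiral limit of $q$ | Deviation | Deviation with a cut-off form factor |
|---|---|---|---|
| Gluons, or photons with equal charges; $m_f=0$ | $-x$ | $O(\mu)$ | $O(\mu)$ |
| The same, with $m_f\propto\mu_f$ | $-x$ | $O(m^{1/2})$ | $O(m)$ |
| Photons with $u,d,s$; $m_f\propto\mu_f$ | $-x_d$ | $O(m^{1/4}\ell^{3/4})$ | $O(m^{1/2}\ell^{1/2})$ |

## 3. Weak fields and the axion–photon coupling

At fixed masses, the term of $q$ linear in $F_{12}F_{34}$ determines the QCD part of the axion–photon coupling [11,19]. The identity (12) holds for this term, but the bound (18) does not control it, because the bound does not vanish with the field. We therefore calculate it at leading order in $1/N_c$, at the homogeneous flavor-diagonal saddle point. We use gauging (b) and the standard measure.

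The sum over $N$ exponentiates the vertex in (6), and the saddle point replaces each factor of the vertex by its mean value $r_f^\pm$. Let $n_\pm$ be the densities of instantons and anti-instantons. Then

$$
n_\pm=\frac\zeta2\prod_fr_f^\pm,\qquad M_f^\pm=\frac{\kappa_0n_\pm}{r_f^\pm},\qquad r_f^\pm=\mu_f+\frac{\kappa_0}V{\rm Tr}\,F^2\Pi_\mp\bar S_f, \tag{27}
$$

where $\bar S_f^{-1}=D_f+m_f+F^2(M_f^+\Pi_-+M_f^-\Pi_+)$.

Each pair of eigenvalues $\pm i\lambda$ of $D_f$ gives a $2\times2$ block of $\bar S_f^{-1}$, with determinant

$$
d_\lambda=\lambda^2+(m_f+M_f^+F^2)(m_f+M_f^-F^2).
$$

For $x_f>0$ the zero modes have $\gamma_5=+1$ and mass $m_f+M_f^-$. We multiply the last equation in (27) by $M_f^\pm/\kappa_0$ and subtract the two signs. This gives

$$
q+x_f\frac{M_f^-}{m_f+M_f^-}=(M_f^+-M_f^-)\Big(\frac{\mu_f}{\kappa_0}+\frac{m_f}V\sum_{\lambda>0}\frac{F^2}{d_\lambda}\Big). \tag{28}
$$

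Write $M_f^\pm=M_fe^{\pm\phi_f}$. The first two equations in (27) imply $\prod_fM_f^\pm=\frac12\zeta\kappa_0^{N_f}n_\pm^{N_f-1}$, so that

$$
\sum_f\phi_f=(N_f-1)\,{\rm artanh}(q/n). \tag{29}
$$

To first order in $x_f$, the right side of (28) is $s_f\phi_f$, where

$$
s_f=\frac{2\mu_fM_f}{\kappa_0}+4N_cm_f\int\frac{d^4k}{(2\pi)^4}\frac{M_fF^2}{k^2+(m_f+M_fF^2)^2}. \tag{30}
$$

Here $M_f$ is determined by the sum of the two signs at zero field:

$$
n=s_f+4N_c\int\frac{d^4k}{(2\pi)^4}\frac{M_f^2F^4}{k^2+(m_f+M_fF^2)^2}. \tag{31}
$$

In the chiral limit this is the self-consistency condition of Refs. [2,3].

Eliminating $\phi_f$ between (28) and (29), we find

$$
q=-\sum_fv_fx_f,\qquad v_f=\frac{\tau}{s_f}\,\frac{M_f}{m_f+M_f},\qquad\frac1\tau=\sum_f\frac1{s_f}-\frac{N_f-1}n . \tag{32}
$$

Equation (31) shows that $s_f<n$, so $\tau>0$. A source $e^{\theta\Delta}$ adds $\theta$ to the right side of (29), which identifies $\tau$ as the topological susceptibility.

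For small masses, $v_f$ is inversely proportional to the current mass and $\sum_fv_f\to1$. Equal masses give $v_f\to1/N_f$, which is the result of Ref. [7]. For $N_f=1$ the action is quadratic, so (27) is exact at any $N_c$. In that case $q=-xM/(m+M)$ in any constant field, with $M=\kappa_0\zeta/2$. The entry $O(m)$ in Table 1 therefore cannot be improved.

The QCD term that is subtracted from the anomaly ratio in the axion–photon coupling is

$$
\mathcal C_{\rm QCD}=2N_c\sum_fv_fQ_f^2 .
$$

For $N_c=3$ and two light flavors it tends to $\frac23(4m_d+m_u)/(m_d+m_u)$, as in chiral perturbation theory [19]. Equation (32) gives its full mass dependence in the model. The mass corrections depend on the gauging and on the ratio $\mu_f/m_f$, so we quote no numerical value.

The same equations connect (3) with (25). Take $u,d,s$ with equal masses, and send the masses and the field to zero at fixed $x_d/s$, where $s$ is the common value of $s_f$. The sum of the two signs in (27) keeps every $M_f$ at its chiral value. Equations (28) and (29) become

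$$
q+x_f=s\sinh\phi_f,\qquad\sum_f\phi_f=0 .
$$

These are Euclidean counterparts of the chiral rotation studied in Ref. [20]. With $\phi_d=\phi_s=-\phi$ and $\phi_u=2\phi$, their solution is

$$
q=-x_d\Big(1+\frac3{1+2\cosh\phi}\Big),\qquad\sinh2\phi+\sinh\phi=\frac{3x_d}s . \tag{33}
$$

For $x_d\ll s$ this gives $q=-2x_d$, which is the usual theorem. For $x_d\gg s$ it gives

$$
q\simeq-x_d-(3sx_d/2)^{1/2}.
$$

The limit agrees with (25). Since $s\propto m$, the correction has the same power $m^{1/2}$ as the last entry of Table 1.

## 4. Conclusion

The gauged instanton model satisfies the low-energy theorems with current masses exactly, at any $N_c$ and in fields of any strength. When all flavors couple to the field in the same way, the mass term vanishes as a power of the mass, uniformly in the volume. This establishes the two-gluon theorem and the equal-charge photon theorem in the chiral limit, without a saddle point and without assuming a massive $\eta'$. For the physical charges of $u,d,s$, the chiral limit at fixed field gives half of the usual value.

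These results have three limitations:

- The bound gives no chiral limit when no charge is shared by a strict majority of the flavors, as for $u$ and $d$ alone. For unequal charges it also requires both mass terms in (6).
- The explicit weak-field coefficient (32) is derived only at leading order in $1/N_c$ when $N_f>1$.
- Gluonic interactions between pseudoparticles enter only through the one-body weight, as in the earlier tests.

The zero-mode counting behind (25) is also present in QCD. This suggests, but does not prove, that the same factor of one half could be seen in lattice calculations with three light flavors.
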